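# A short proof of the classification of threshold solutions for the intercritical NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the solutions of the focusing mass-supercritical, energy-subcritical nonlinear Schrödinger equation at the mass–energy level of the ground state, in every dimension. The two special solutions are sums of a convergent power series. The classification follows from one rigidity criterion, which we verify by virial identities. We use no modulation equations, no fractional calculus and no profile decomposition, and we do not assume scattering below the threshold.

## 1. Introduction

Let $N\ge1$, $p>1$ and $0<s_c:=\frac N2-\frac2{p-1}<1$. We consider maximal $H^1(\mathbb R^N)$ solutions of
$$iu_t+\Delta u+f(u)=0,\qquad f(u)=|u|^{p-1}u. \tag{1}$$
The mass $M=\|u\|_2^2$ and the energy $E=\frac12\|\nabla u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}$ are conserved. Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^p$. The normalization $-\Delta Q+(1-s_c)Q=Q^p$ of [G] differs from ours by a scaling. The *symmetries* are scaling, phase rotation, translation in space and time, and $u\mapsto\bar u(-t)$.

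**Theorem 1.** There are radial solutions $Q^\pm$, defined at least for $t\ge0$, with the mass and energy of $Q$ and with $Q^\pm(0)\in\mathcal S\subset\bigcap_sH^s$, such that:

- (a) $\|Q^\pm(t)-e^{it}Q\|_{H^1}\le Ce^{-\lambda t}$ for $t\ge0$, where $\lambda>0$;
- (b) $\|\nabla Q^-(0)\|_2<\|\nabla Q\|_2$, and $Q^-$ is global and scatters as $t\to-\infty$;
- (c) $\|\nabla Q^+(0)\|_2>\|\nabla Q\|_2$, and $Q^+$ blows up in finite negative time.

**Theorem 2.** Suppose $M(u)^{(1-s_c)/s_c}E(u)=M(Q)^{(1-s_c)/s_c}E(Q)$, and put $\mathcal G(u)=\|u\|_2^{(1-s_c)/s_c}\|\nabla u\|_2$.

- (a) If $\mathcal G(u_0)<\mathcal G(Q)$, then $u$ is global. It scatters in both time directions or equals $Q^-$ up to symmetries.
- (b) If $\mathcal G(u_0)=\mathcal G(Q)$, then $u=e^{it}Q$ up to symmetries.
- (c) If $\mathcal G(u_0)>\mathcal G(Q)$, and $u_0$ is radial or $xu_0\in L^2$, then $u$ has a bounded interval of existence or equals $Q^+$ up to symmetries.

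### Previous work

Duyckaerts and Roudenko [DR] proved these theorems for $N=p=3$, by the method of Duyckaerts and Merle [DM]. The general statements above are those of Guo [G]. The standard proof for general $N$ and $p$ is that of Campos, Farah and Roudenko [CFR]. It handles the low regularity of $f$ by fractional calculus, and states Theorem 1 with $H^1$ data.

Parts of this scheme have been varied for related equations. Yang, Zeng and Zhang [YZZ] construct the special solutions by the Lyapunov–Perron method. Campos, Farah and Murphy [CFM] refine the modulation step. For the energy-critical equation, Chen and Wang [CW] combine an interaction functional and an exponentially weighted comparison with modulation and profile decomposition.

### What is new

The contribution is the proof, which makes the following replacements.

| Step | Established proof | Here |
|---|---|---|
| Existence of $Q^\pm$ | Approximate solutions of arbitrary order, corrected by a fixed point argument | The formal series converges (§4) |
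| Convergence to a fixed soliton | Modulation equations | Integration of the equation in $H^{-1}$ (§5) |
| Uniqueness | Iterated improvement of decay rates, with Strichartz estimates | One relative energy estimate (§5) |
| Compactness | Profile decomposition and the sub-threshold scattering theorem | One weak limit (§6) |
| Moving center $x(t)$ | $x(t)=o(t)$, convergence in mean, a variation estimate and a bootstrap | One translation-invariant virial (§6) |

Two points of the statement need more than the argument of [G]. First, smoothness of $Q^\pm$ is derived there from a Lipschitz estimate for $f$ on all high Sobolev spaces, which requires $p$ to be an odd integer. Our series gives smoothness for every $p$. Second, the classical radial virial argument requires $N\ge2$ and $p\le5$. The appendix treats the remaining case, radial data of infinite variance with $p>5$. It is not needed when $N\ge3$.

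Several ideas are borrowed. The formal series is from [DM], and measuring its terms against $Q$ is from [CFR]. Summing it is an instance of the parametrization method [CFL]. Energy proofs of uniqueness appear in [Ma]. The induction in §6 follows [KM], and the two-particle virial comes from the interaction Morawetz estimates of [CKSTT, DoM]. Lemma 3(a) is a version of Banica's inequality [B]. The appendix adapts the multiplier of Yang [Y] and Liu–Yang [LY].

## 2. Notation and standard facts

Write $\|\cdot\|$ for the $H^1$ norm and $\langle v,w\rangle=\operatorname{Re}\int v\bar w$. Put $\gamma=N(p-1)/2>2$ and
$$S=E+\tfrac12M,\qquad K(u)=\|\nabla u\|_2^2-\tfrac{\gamma}{p+1}\|u\|_{p+1}^{p+1},$$
$$\mathcal O=\{e^{i\theta}Q(\cdot-y)\},\qquad d(u)=\min_{g\in\mathcal O}\|u-g\|.$$
The functional $S$ is $C^2$ on $H^1$. Its derivative $S':H^1\to H^{-1}$ is Lipschitz on bounded sets and vanishes on $\mathcal O$. For $v=e^{-it}u$, equation (1) reads $iv_t=S'(v)$. The Hessian at $Q$ is the real-linear operator
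$$L=1-\Delta-V,\qquad Vw=Q^{p-1}(p\operatorname{Re}w+i\operatorname{Im}w).$$
We write $Lw=L_+\operatorname{Re}w+iL_-\operatorname{Im}w$.

We use the following standard facts.

**(A) The ground state** [W1, Kw, Li]. The function $Q$ is smooth and decays exponentially. It satisfies $|\nabla Q|\lesssim Q$, $K(Q)=0$ and $\|Q\|_{p+1}^{p+1}=\|Q\|^2$, and it maximizes $\|u\|_{p+1}/\|u\|$. If $\|u_n\|\to\|Q\|$ and $\|u_n\|_{p+1}\to\|Q\|_{p+1}$, then $d(u_n)\to0$.

**(B) The linearization** [W2, Kw, Gr, CGNT]. The operator $L$ has exactly one negative eigenvalue, counted with multiplicity. Its kernel is $Z=\operatorname{span}_{\mathbb R}\{iQ,\partial_1Q,\dots,\partial_NQ\}$, and $L_-\ge0$. There are $\lambda>0$ and a radial $Y\in H^2\setminus\{0\}$ with $LY=-i\lambda Y$.

**(C) Local theory** [C]. Equation (1) is locally well posed in $H^1$, with uniqueness in $L^\infty_tH^1$. Solutions continue as long as they stay bounded in $H^1$. Let $j=\operatorname{Im}(\bar u\nabla u)$. The momentum $P=\int j$ is conserved. For a real vector field $\Xi$ that is bounded with all its derivatives,
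$$\frac d{dt}\int\Xi\cdot j=F_\Xi(u):=\int2\,\partial_k\Xi_l\operatorname{Re}(\partial_k\bar u\,\partial_lu)+\tfrac12\nabla\operatorname{div}\Xi\cdot\nabla|u|^2-\tfrac{p-1}{p+1}\operatorname{div}\Xi\,|u|^{p+1}. \tag{2}$$
Note that $F_x=2K$. Finite variance persists, and $y=\|xu\|_2^2$ satisfies $y'=4\int x\cdot j$ and $y''=8K$. Radial functions satisfy the Strauss inequality
$$|x|^{N-1}|u(x)|^2\lesssim\|u\|_2\|\nabla u\|_2. \tag{3}$$

**(D) Consequences of the Strichartz estimates** [FXC, §4]. Let
$$q=\tfrac{4(p+1)}{N(p-1)}<a=\tfrac{2(p-1)(p+1)}{4-(N-2)(p-1)},\qquad X(J)=L^a(J;L^{p+1}).$$
Let $u$ be a global solution and $J\ni0$ an interval.

- *Scattering.* If $\|u\|_{X(J)}\le A$, then $\|u\|_{L^q(J;W^{1,p+1})}\le C(A)\|u(0)\|$. If moreover $J$ is a half-line, $u$ scatters in $H^1$ in that direction.
- *Stability.* Let $J$ be a half-line or $\mathbb R$. Suppose $\tilde u\in C(J;H^1)$ solves (1) with error $e$, and $\|\tilde u\|_{X(J)}\le A$. If $\|u(0)-\tilde u(0)\|+\|e\|_{L^{a/p}(J;L^{(p+1)/p})}\le\varepsilon(A)$, then $\|u\|_{X(J)}\le C(A)$.

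By scaling, it suffices to prove Theorem 2 for solutions in
$$\Sigma=\{M=M(Q),\ E=E(Q)\}.$$
On $\Sigma$ we have $K(u)=(\frac\gamma2-1)(\|\nabla Q\|_2^2-\|\nabla u\|_2^2)$. So cases (a), (b), (c) correspond to $K>0$, $K=0$, $K<0$.

## 3. Three estimates

Let $[w]$ denote the $H^1$ distance from $w$ to $Z$.

**Lemma 1.** If $\psi\in H^1$ and $\langle L\psi,\psi\rangle<0$, then $[w]^2\lesssim|\langle Lw,w\rangle|+\langle L\psi,w\rangle^2$ for all $w\in H^1$.

*Proof.* Otherwise there are unit vectors $w_n$, orthogonal to $Z$ in $H^1$, for which the right side tends to $0$. We may assume $w_n\rightharpoonup w$. Since $V:H^1\to H^{-1}$ is compact, $\langle Vw,w\rangle=1$. Hence $w\notin Z$, $\langle Lw,w\rangle\le0$ and $\langle L\psi,w\rangle=0$. Then $L\le0$ on $Z\oplus\mathbb R\psi\oplus\mathbb Rw$, which has dimension $\dim Z+2$. This contradicts (B). ∎

We use two choices of $\psi$. The first is $\psi=\frac N2Q+x\cdot\nabla Q$. Here $L\psi=-2\Delta Q-\gamma Q^p=K'(Q)$, and
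$$\langle L\psi,\psi\rangle=\partial_\theta K(\theta^{N/2}Q(\theta\cdot))\big|_{\theta=1}=(2-\gamma)\|\nabla Q\|_2^2<0.$$
Therefore
$$[w]^2\lesssim|\langle Lw,w\rangle|+\langle K'(Q),w\rangle^2. \tag{4}$$

For the second, write $Y=Y_1+iY_2$, so that $L_+Y_1=\lambda Y_2$ and $L_-Y_2=-\lambda Y_1$. Then $\langle LY_1,Y_1\rangle=-\langle L_-Y_2,Y_2\rangle<0$, since equality would force $Y=0$. Define
$$\alpha(w)=\langle L\bar Y,w\rangle,\qquad\beta(w)=\langle LY,w\rangle.$$
These functionals are continuous on $H^{-1}$. They satisfy
$$\alpha(-iLw)=-\lambda\alpha(w),\qquad\beta(-iLw)=\lambda\beta(w),\qquad\alpha(Y)=2\langle LY_1,Y_1\rangle\ne0. \tag{5}$$
Lemma 1 with $\psi=Y_1$ gives
$$[w]^2\lesssim|\langle Lw,w\rangle|+\alpha(w)^2+\beta(w)^2. \tag{6}$$

**Lemma 2.** On $\Sigma$ we have $d+d^2\lesssim|K|$.

*Proof.* Since $d^2\lesssim1+|K|$ on $\Sigma$, we may assume that $|K(u)|$ is small. Then $d(u)$ is small by (A). After a symmetry, $u=Q+h$ with $\|h\|=d(u)$. By minimality $h$ is orthogonal to $Z$ in $H^1$, so $[h]=\|h\|$. Taylor expansion of $S(u)=S(Q)$ and of $K$ gives
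$$\langle Lh,h\rangle=o(\|h\|^2),\qquad\langle K'(Q),h\rangle=K(u)+o(\|h\|).$$
Now apply (4). ∎

This proves **Theorem 2(b)**. Since $\mathcal O$ is invariant under the flow, it also shows that $K$ keeps its sign along every solution in $\Sigma$.

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge1$ put $\Xi_R(x)=\chi(|x|/R)\,x$.

**Lemma 3.**

- (a) For every $u\in H^1$ and every weight $\omega\ge0$, we have $\int\omega|j|\lesssim\|\omega u\|_2\,d(u)$.
- (b) If $\|u\|\le2\|Q\|$ and $\tau(y)=\|u\|_{H^1(|x-y|>R)}$, then $|F_{\Xi_R(\cdot-y)}(u)-2K(u)|\lesssim\tau(y)\,d(u)$, uniformly in $R$ and $y$.

*Proof.* We may assume $u=Q+h$ with $\|h\|=d$.

(a) We have $j=\operatorname{Im}\big(\bar u\,(\nabla h-h\nabla Q/Q)\big)$, so $|j|\lesssim|u|(|h|+|\nabla h|)$.

(b) Let $A=F_{\Xi_R(\cdot-y)}-2K$. Its integrand has bounded coefficients and vanishes for $|x-y|\le R$. By the Sobolev inequality on the exterior region,
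$$|A(u)|\lesssim\tau^2,\qquad|A(u)-A(Q)|\lesssim(\tau+d)\,d.$$
Also $A(Q)=0$, by (2) applied to $e^{it}Q$. Use the first bound if $\tau\le d$ and the second otherwise. ∎

## 4. The special solutions

Let $\mathcal B\subset L^2$ be the Banach space of continuous radial functions with $\|h\|_{\mathcal B}=\sup|h|/Q<\infty$.

**Lemma 4.** We have $Y\in\mathcal B$. For integers $k\ge2$, the operator $L+ik\lambda$ has a right inverse $T_k:\mathcal B\to\mathcal B\cap H^2$, bounded uniformly in $k$.

*Proof.* For $\mu\ge\lambda$ let $G_\mu=(1+i\mu-\Delta)^{-1}$, $\kappa=\sqrt{1+i\mu}$ and $\sigma=\operatorname{Re}\kappa$. The operator $G_\mu$ is convolution with the Bessel kernel
$$\Gamma_\kappa(x)=(2\pi)^{-N/2}\Big(\frac\kappa{|x|}\Big)^{\frac N2-1}\int_0^\infty e^{-\kappa|x|\cosh s}\cosh\big((\tfrac N2-1)s\big)\,ds.$$
Since $\sigma\le|\kappa|\le\sqrt2\sigma$, we have $|\Gamma_\kappa|\lesssim\Gamma_\sigma$, where $\Gamma_\sigma>0$ is the kernel of $(\sigma^2-\Delta)^{-1}$. The equation for $Q$ gives $(\sigma^2-\Delta)Q\ge(\sigma^2-1)Q$. Also $\sigma^2-1=\frac12(\sqrt{1+\mu^2}-1)\gtrsim\mu$. Hence
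$$\Gamma_\sigma*Q\lesssim Q/\mu,\qquad\|G_\mu\|_{\mathcal B\to\mathcal B}\lesssim1/\mu.$$

By Jensen's inequality, $\Gamma_\sigma*Q^\theta\lesssim Q^\theta$ for $0\le\theta\le1$. The function $Y$ is bounded and continuous by elliptic regularity, and $Y=G_\lambda VY$. So a bound $|Y|\lesssim Q^\theta$ improves to $|Y|\lesssim Q^{\min(1,\theta+p-1)}$. Starting from $\theta=0$ we obtain $Y\in\mathcal B$.

Next, $(L+i\mu)G_\mu=1-VG_\mu$. The operator $VG_\mu$ is compact on $\mathcal B$ by Arzelà–Ascoli. Indeed, for $\|h\|_{\mathcal B}\le1$ the functions $Q^{-1}VG_\mu h$ are locally equicontinuous and $O(Q^{p-1})$.

Suppose $\mu>\lambda$ and $(L+i\mu)w=0$ with $w\in H^2$. Then $\langle Lw,w\rangle=0$, and $\alpha(w)=\beta(w)=0$ by (5). Thus $w\in Z$ by (6), and so $w=0$. By the Fredholm alternative, $1-VG_\mu$ is invertible on $\mathcal B$. Its inverse tends to the identity as $\mu\to\infty$. Since $G_\mu:L^2\to H^2$ is uniformly bounded, we can take $T_k=G_{k\lambda}(1-VG_{k\lambda})^{-1}$. ∎

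**Proposition 5.** After multiplying $Y$ by a small positive constant, there is an analytic curve $\Phi:(-1,1)\to H^2_{\rm rad}$ with
$$\Phi(0)=Q,\qquad\Phi'(0)=Y,\qquad S'(\Phi(z))=-i\lambda z\,\Phi'(z).$$
For $|z|\le\frac12$ it satisfies $|\Phi|\ge Q/2$ and $|\partial_z^k\nabla_x^m\Phi|\le C_{k,m}Q$ for all $k,m$.

*Proof.* We seek $\Phi=Q+h$. The equation becomes
$$(L+i\lambda z\partial_z)h=\mathcal N(h):=f(Q+h)-Q^p-Vh.$$
By the binomial series for $(1+\zeta)^{\frac{p+1}2}(1+\bar\zeta)^{\frac{p-1}2}$,
$$\mathcal N(h)=Q^p\sum_{l+m\ge2}c_{lm}\,(h/Q)^l(\bar h/Q)^m,\qquad\sum|c_{lm}|\rho^{l+m}<\infty\ \text{ for }\rho<1.$$

Consider series $h=\sum_{k\ge1}z^kh_k$ in the real variable $z$, with norm $\sum\|h_k\|_{\mathcal B}$. The quotients $h/Q$ form a Banach algebra in which conjugation is an isometry. So $\mathcal N$ is Lipschitz with constant $O(\rho)$ on the ball of radius $\rho\le\frac12$, and $\mathcal N(h)=\sum_{k\ge2}z^k\mathcal N_k(h)$ has no linear term.

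Take $\rho$ small and normalize $\|Y\|_{\mathcal B}=\rho/2$. By Lemma 4,
$$h\longmapsto zY+\sum_{k\ge2}z^k\,T_k\mathcal N_k(h)$$
is a contraction of that ball. Its fixed point solves the equation and satisfies $\sum\|h_k\|_{H^2}<\infty$. This gives everything except the bounds with $m\ge1$.

Suppose those bounds hold up to order $m$, for all $k$. Since $|\Phi|\approx Q$, the chain rule gives the same bounds for $f(\Phi)$. They therefore hold for $\Delta\Phi=\Phi-f(\Phi)+i\lambda z\Phi'$. Now use the interior estimate $|\nabla\varphi(x)|\lesssim\sup_{B(x,1)}(|\varphi|+|\Delta\varphi|)$. Since $Q\approx Q(x)$ on $B(x,1)$, it gives the bounds of order $m+1$. ∎

Since $\langle LY,Y\rangle=0$ and $Y\notin Z$, inequality (4) shows that $\langle K'(Q),Y\rangle\ne0$. Choose the sign of $Y$ to make this number negative. For a small $z_0>0$ define
$$Q^\pm(t)=e^{it}\,\Phi(\pm z_0e^{-\lambda t}),\qquad t\ge0,$$
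and extend these to maximal solutions. They are radial, have Schwartz data and satisfy Theorem 1(a). They lie in $\Sigma$ by the conservation laws, and $K(Q^+)<0<K(Q^-)$. This proves Theorem 1 except for the behavior at negative times.

## 5. The rigidity criterion

A *virial function* for a solution $u$ on an interval $J$ is a continuous function $I:J\to\mathbb R$ such that, with $d=d(u(t))$,
$$|I|\lesssim d,\qquad I'\gtrsim d+d^2. \tag{7}$$
Here $I'$ is the lower right Dini derivative. Outside the appendix, $I$ will be $C^1$.

**Proposition 6.** If $u$ has a virial function on $[0,\infty)$, then $u$ is $e^{it}Q$, $Q^+$ or $Q^-$, up to phase rotation and translations in space and time. If $u$ has a virial function on $\mathbb R$, then $u(t)\in\mathcal O$.

*Proof.* **Step 1: decay.** By (7), $I'\ge c(|I|+I^2)$. If $I$ were ever positive, it would blow up in finite time. So $I\le0$. On $\mathbb R$ the same argument applies to $-I(-t)$, which gives $I\equiv0$ and $d\equiv0$. On $[0,\infty)$ we get $|I(t)|\le|I(0)|e^{-ct}$, and hence
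$$\int_t^\infty(d+d^2)\lesssim e^{-ct}.$$
We may take $c<\lambda$. There are $t_n\to\infty$ with $d(u(t_n))\to0$. In particular $S(u)=S(Q)$.

**Step 2: convergence.** Let $v=e^{-it}u$. Then
$$\|v_t\|_{H^{-1}}=\|S'(v)\|_{H^{-1}}\lesssim d+d^2.$$
For $d\le1$ this is the Lipschitz bound on $S'$. For $d\ge1$ it follows from $\|S'(v)\|_{H^{-1}}\lesssim\|v\|+\|v\|_{p+1}^p$, because $S(v)>0$ gives $\|v\|_{p+1}^{p+1}\lesssim\|v\|^2$.

Thus $\|v(t)-g\|_{H^{-1}}\lesssim e^{-ct}$ for some $g$. The points of $\mathcal O$ nearest to $v(t_n)$ converge to $g$ in $H^{-1}$, so their centers are bounded. Therefore $g\in\mathcal O$ and $v(t_n)\to g$ in $H^1$. We may assume $g=Q$.

Put $h=v-Q$. From $S(Q+h)=S(Q)$ we get $\|h\|^2=\langle Vh,h\rangle+o(\|h\|^2)$. Also $\langle Vh,h\rangle\lesssim\|h\|_2^2\le\|h\|\,\|h\|_{H^{-1}}$. So there is $\varepsilon_0>0$ such that
$$\|h(t)\|\le\varepsilon_0\quad\Longrightarrow\quad\|h(t)\|\lesssim\|h(t)\|_{H^{-1}}\lesssim e^{-ct}.$$
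A continuity argument starting at a large $t_n$ gives $\|v(t)-Q\|\lesssim e^{-ct}$.

**Step 3: identification.** Let $T$ be large. Below, $o(1)$ tends to $0$ as $T\to\infty$, uniformly in $t\ge T$. Since $\alpha(Y)\ne0$, there is $z_T=o(1)$ with $\alpha(\Phi(z_T))=\alpha(v(T))$. Set
$$U(t)=\Phi(z_Te^{-\lambda(t-T)}),\qquad w=v-U,\qquad B=\sup_{t\ge T}e^{ct}\|w(t)\|<\infty.$$
It suffices to show that $B=0$. The three alternatives then correspond to $z_T=0$, $z_T>0$ and $z_T<0$.

Since $S$ is $C^2$,
$$w_t=-iLw+e,\qquad\|e\|_{H^{-1}}\le o(1)\|w\|. \tag{8}$$
By (5), $\alpha(w)'=-\lambda\alpha(w)+\alpha(e)$ and $\beta(w)'=\lambda\beta(w)+\beta(e)$. Integrate the first equation from $T$, where $\alpha(w)=0$, and the second from $\infty$. This gives
$$|\alpha(w)|+|\beta(w)|\le o(1)Be^{-ct}.$$

Now consider the relative energy
$$D=S(v)-S(U)-\langle S'(U),w\rangle=\tfrac12\langle Lw,w\rangle+o(1)\|w\|^2.$$
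The terms $S(v)$ and $S(U)$ are constant. Using $S'(U)=iU_t$ and $iw_t=S'(v)-S'(U)$, we find
$$D'=\langle U_t,\,S'(v)-S'(U)-S''(U)w\rangle=-\langle U_t,\,f(U+w)-f(U)-f'(U)w\rangle.$$
Distinguishing the cases $|w|\le|U|/2$ and $|w|>|U|/2$ gives
$$|f(U+w)-f(U)-f'(U)w|\lesssim|U|^{p-2}|w|^2+|U|^{-1}|w|^{p+1}.$$
By Proposition 5, $|U_t|\le o(1)|U|$ pointwise. Hence $|D'|\le o(1)\|w\|^2$. Integrating from $\infty$ yields $|\langle Lw,w\rangle|\le o(1)B^2e^{-2ct}$. By (6),
$$[w]\le o(1)Be^{-ct}.$$

Since $\|Lw\|_{H^{-1}}\lesssim[w]$, integrating (8) from $\infty$ gives the same bound for $\|w\|_{H^{-1}}$. Finally $\|w\|\lesssim[w]+\|w\|_{H^{-1}}$, because $Z$ is finite dimensional. So $B\le o(1)B$, and $B=0$ for large $T$. ∎

It remains to construct virial functions.

## 6. The case $K>0$

By (A),
$$\|u\|\le\|Q\|\quad\Longrightarrow\quad S(u)\ge S(Q)\,\|u\|^2/\|Q\|^2. \tag{9}$$
Moreover, $\|u\|=\|Q\|$ and $S(u)\le S(Q)$ together force $u\in\mathcal O$. So for $0\le s\le S(Q)$ the sets
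$$\mathcal W_s=\{S(u)\le s,\ \|u\|<\|Q\|\}$$
are invariant, and solutions in them are global. The largest one, $\mathcal W=\mathcal W_{S(Q)}$, contains $\Sigma\cap\{K>0\}$.

We have $K>0$ on $\mathcal W\setminus\{0\}$. Indeed, if $K(u)\le0$, then $S(\theta^{N/2}u(\theta\cdot))$ is strictly decreasing for $\theta\ge1$. This contradicts (9) at the value $\theta>1$ where the $H^1$ norm equals $\|Q\|$.

Let $s_*$ be the supremum of those $s\in[0,S(Q)]$ for which the solutions in $\mathcal W_s$ are uniformly bounded in $X(\mathbb R)$.

**Lemma 7.** Let $u_n$ be solutions in $\mathcal W$ with $\limsup S(u_n)\le s_*$. Suppose $\|u_n\|_{X(\mathbb R_\pm)}\to\infty$ for both signs, where infinite values are allowed. Then, after space translations, a subsequence of $u_n(0)$ converges in $H^1$.

*Proof.* Choose $T_n$ with $\|u_n\|_{X(0,T_n)}=1$. By (D), $u_n$ is bounded in $L^q(0,T_n;L^{p+1})$. Since $q<a$, there are $t_n\in[0,T_n]$ with $\|u_n(t_n)\|_{p+1}\gtrsim1$. By Lions' lemma [Li], after translating and passing to a subsequence, $u_n(t_n)\to\varphi\ne0$ weakly in $H^1$ and almost everywhere.

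Let $r_n=u_n(t_n)-\varphi$. By weak convergence and the Brezis–Lieb lemma,
$$\|u_n(t_n)\|^2=\|\varphi\|^2+\|r_n\|^2+o(1),\qquad S(u_n)=S(\varphi)+S(r_n)+o(1).$$
Suppose $\|r_n\|\gtrsim1$ along a subsequence. By (9), $\varphi$ and $r_n$ then lie in $\mathcal W_s$ for a fixed $s<s_*$ and all large $n$. So the solutions $v$ and $w_n$ with these data are uniformly bounded in $X(\mathbb R)$.

The $w_n$ are bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$, hence precompact in $C_{\rm loc}(\mathbb R;L^{p+1}_{\rm loc})$. Every limit solves (1) with zero data. By uniqueness, $w_n\to0$ in this space. Next,
$$|f(v+w_n)-f(v)-f(w_n)|\lesssim|v|^{p-1}|w_n|+|v||w_n|^{p-1}.$$
The right side tends to $0$ in $L^{a/p}L^{(p+1)/p}$. To see this, approximate $v$ in $X(\mathbb R)$ by compactly supported functions and use Hölder's inequality. Stability, with $\tilde u=v+w_n$, now bounds $u_n$ in $X(\mathbb R)$. This is a contradiction, so $u_n(t_n)\to\varphi$ in $H^1$.

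The solution $v$ with data $\varphi\in\mathcal W\cup\mathcal O$ is global, and $\|v\|_{X(\mathbb R_-)}=\infty$ by stability. Choose $T$ with $\|v\|_{X(-T,0)}>1$. Then $\|u_n\|_{X(t_n-T,t_n)}>1$ for large $n$, which forces $t_n\le T$. Along a subsequence $t_n\to t_*$, and $u_n(0)\to v(-t_*)$. ∎

**Lemma 8.** Let $u$ be a solution in $\mathcal W_{s_*}$ with $\|u\|_{X(\mathbb R_+)}=\infty$. Assume that $s_*<S(Q)$ or that $u$ lies in $\Sigma$. Then $u$ has a virial function on $J=[0,\infty)$. If also $\|u\|_{X(\mathbb R_-)}=\infty$, it has one on $J=\mathbb R$.

*Proof.* Lemma 7, applied to time translates of $u$, shows that $u(J)$ is precompact in $H^1$ modulo translations.

We have $K\gtrsim d+d^2$ on $u(J)$. On $\Sigma$ this is Lemma 2. If $s_*<S(Q)$, then $\mathcal W_{s_*}$ is closed by (9), and $K\gtrsim1$ by compactness and conservation of mass.

We also have $P=0$. Otherwise the Galilean boost $e^{i\xi\cdot x-i|\xi|^2t}u(t,x-2\xi t)$ with $\xi=-P/M$ would lower both $S$ and the $H^1$ norm. It preserves the $X$ norm, which contradicts the definition of $s_*$.

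Define
$$I(t)=\iint\Xi_R(x-y)\cdot j(x)\,|u(y)|^2\,dx\,dy.$$
By Lemma 3(a), $|I|\lesssim Rd$. By (2) and $\partial_t|u|^2=-2\operatorname{div}j$,
$$I'=\int F_{\Xi_R(\cdot-y)}(u)\,|u(y)|^2dy+2\iint\big(\delta_{kl}-\partial_k\Xi_{R,l}(x-y)\big)j_l(x)j_k(y)\,dx\,dy,$$
where we have added $2|P|^2=0$. The last kernel is bounded and vanishes for $|x-y|\le R$. So the last integral is $O(\int\tau^2|j|)$, with $\tau\lesssim1$ as in Lemma 3. The two parts of that lemma give
$$|I'-2MK|\lesssim\|\tau u\|_2\;d,\qquad\|\tau u\|_2^2=\iint_{|x-y|>R}\big(|\nabla u|^2+|u|^2\big)(x)\,|u(y)|^2\,dx\,dy.$$
The double integral is translation invariant. By precompactness it tends to $0$ as $R\to\infty$, uniformly on $J$. For a large fixed $R$ we obtain $I'\ge MK\gtrsim d+d^2$. ∎

**Proof of Theorems 2(a) and 1(b).** We first show that $s_*=S(Q)$. If not, there are solutions $u_n$ in $\mathcal W_{s_*+1/n}$ with $\|u_n\|_{X(\mathbb R)}\to\infty$. After time translations they satisfy the hypotheses of Lemma 7. The limit is a solution in $\mathcal W_{s_*}$, and its $X(\mathbb R_+)$ norm is infinite by stability. By Lemma 8 and Proposition 6 it has $S=S(Q)$, a contradiction.

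Now let $u$ be a solution in $\Sigma\cap\{K>0\}$. If $\|u\|_{X(\mathbb R)}<\infty$, it scatters in both directions. Otherwise, reversing time if necessary, Lemma 8 and Proposition 6 apply. The sign of $K$ identifies $u$ as $Q^-$ up to symmetries.

Finally, $\|Q^-\|_{X(\mathbb R_+)}=\infty$. If $\|Q^-\|_{X(\mathbb R_-)}$ were also infinite, $Q^-$ would have a virial function on $\mathbb R$ and so would lie in $\mathcal O$. Hence $Q^-$ scatters backward. ∎

## 7. The case $K<0$

**Proof of Theorem 1(c).** The variance of $Q^+$ is finite, positive and strictly concave. No such function exists on all of $\mathbb R$. ∎

**Proof of Theorem 2(c).** Let $u$ be a solution in $\Sigma$ with $\delta:=-K(u)>0$ and an unbounded interval of existence. Reversing time if necessary, we assume that it exists on $[0,\infty)$. Note that $\|u\|^2\approx1+\delta$. By Lemma 2 and Proposition 6, it suffices to find $I$ with
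$$|I|\lesssim d,\qquad I'\gtrsim\delta. \tag{10}$$
The first two cases follow [DR].

*Finite variance.* The variance $y>0$ satisfies $y''=-8\delta<0$ on $[0,\infty)$, so $y'>0$. Lemmas 3(a) and 2 give $y'\lesssim\sqrt y\,d\lesssim-\sqrt y\,y''$. Integrating, $\sqrt{y(t)}\le\sqrt{y(0)}+Cy'(0)$. Thus $y$ is bounded, and $I=-y'$ satisfies (10).

*Radial data, $p\le5$.* Here $N\ge2$. Take $I=-\int\Xi_R\cdot j$. By Lemma 3(a), it suffices to show that $F_{\Xi_R}-2K\le\delta$ for a large fixed $R$.

Suppose $\delta$ is small, and let $g\in\mathcal O$ be nearest to $u$. Since $u$ is even, $\|g-g(-\cdot)\|\le2d$, so $g$ is centered in the unit ball. Hence $\tau(0)\le o_R(1)+d$. Lemmas 3(b) and 2 give the claim for $\delta\le\delta_0$ and all large $R$, where $\delta_0$ is a small constant.

Suppose $\delta\ge\delta_0$. Since $D\Xi_R\le\mathrm{Id}$, inequality (3) gives
$$F_{\Xi_R}-2K\le C\int_{|x|>R}\Big(\frac{|u||\nabla u|}R+|u|^{p+1}\Big)\lesssim\frac{\|u\|}R+\Big(\frac{\|u\|}{R^{N-1}}\Big)^{\frac{p-1}2}\le o_R(1)(1+\delta).$$
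This proves the claim for large $R$.

*Radial data, $p>5$.* The appendix constructs $I$. ∎

## Appendix. Radial data with $p>5$

Here $N\le2$. We prove (10) with a vector field that depends on the solution. The profile $\phi$ below is the projected and logarithmically averaged multiplier of [Y, LY], where it is built from Cartesian marginals of $|u|^2$ below the threshold. We build it from the radial density of $|u|^2+Q^2$, which makes the errors small compared with $d$ near $\mathcal O$.

**The field.** Let $n=|u|^2+Q^2$. For $r\in\mathbb R$ put
$$\nu(r)=|r|^{N-1}n(|r|),\qquad m(r)=\int_0^r\nu,\qquad\nu^*(r)=\sup_{\ell\ne0}\int_0^12(1-s)\,\nu(r+\ell s)\,ds.$$
When $N=2$ we have $\int_0^\infty n\,dr=-\int_0^\infty rn'\,dr\lesssim\|u\|$. So $\nu\in W^{1,1}(\mathbb R)$ in both dimensions. It follows that $\nu^*\ge\nu$ is positive and continuous, and vanishes at infinity.

For $\epsilon>0$ let $H$ be a primitive of $\epsilon r-m$. Let $\check H$ be its convex envelope and $\Lambda=H-\check H\ge0$. By Taylor's formula, the tangent to $H$ at $r$ lies below the graph exactly when $\nu^*(r)\le\epsilon$. So $\{\Lambda>0\}=\{\nu^*>\epsilon\}$, a bounded set. The envelope is affine on each component of this set and tangent to $H$ elsewhere. Hence the odd function
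$$\phi_\epsilon=r-\check H'/\epsilon=(m+\Lambda')/\epsilon$$
has $\phi_\epsilon'=1$ where $\nu^*>\epsilon$, and $\phi_\epsilon'=\nu/\epsilon\in[0,1]$ almost everywhere else. It is monotone, so $|\phi_\epsilon|\le m(\infty)/\epsilon$.

For small $\eta>0$ define
$$\phi=\frac1{|\log\eta|}\int_{\eta^2}^\eta\phi_\epsilon\,\frac{d\epsilon}\epsilon,\qquad\Xi=\phi(|x|)\frac x{|x|},\qquad I=-\int\Xi\cdot j.$$
Then $0\le D\Xi\le\mathrm{Id}$, and $|I|\lesssim\eta^{-2}d$ by Lemma 3(a). Since $n\ge Q^2$, we have $\Xi=x$ on a ball $|x|\le R$, where $R\to\infty$ as $\eta\to0$, independently of $t$. Below, $o(1)$ refers to $\eta\to0$ and is uniform in $t$.

**Regularity.** We claim that
$$\|\sqrt n\,\nabla\operatorname{div}\Xi\|_2\le o(1)\|u\|. \tag{11}$$
Let $\mathcal M$ be the uncentered maximal operator for the measure $\nu\,dr$. On the line it is bounded on $L^2(\nu\,dr)$ by an absolute constant. Put $\Theta=\mathcal M(\nu'/\nu)$.

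We have $|\nu'|/\nu\le|n'|/n+(N-1)/|r|$ and $\|n'/n\|_{L^2(\nu)}\lesssim\|u\|$. When $N=2$, also $\mathcal M(1/|r|)\lesssim\|u\|$ at points with $|r|\ge2$. Indeed, an interval containing such a point either avoids $(-1,1)$ or has $\nu$-measure $\gtrsim1$, and $\int\nu/|r|\lesssim\|u\|$. Thus $\int_{|r|\ge2}\Theta^2\nu\lesssim\|u\|^2$.

Each averaging kernel in the definition of $\nu^*(r)$ is a superposition of indicators of intervals containing $r$. So the logarithmic derivative of each average is bounded by $\Theta$. Taking the supremum, $\log\nu^*$ is locally absolutely continuous on $|r|\ge2$, with $|(\log\nu^*)'|\le\Theta$. With $b=\min(\eta,\max(\nu^*,\eta^2))$ we compute
$$|\log\eta|\,\phi'=\log(b/\eta^2)+\nu\,(1/b-1/\eta).$$
This is constant where $b=\eta$, and $\nu\le b$ elsewhere. Hence $|\log\eta|\,|\phi''|\le2\Theta$. Since $\operatorname{div}\Xi=\phi'+(N-1)\phi/r$ and $|(\phi/r)'|\le1/R$, we obtain (11).

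For large $|r|$, $\phi''$ is a multiple of $\nu'$, so $\phi''\in L^2(\mathbb R)$. By (3), $r^{N-1}\bar u\,u_r$ is continuous in time with values in $L^1\cap L^2(0,\infty)$. Mollifying $\phi$ therefore shows that (2) holds for $u$ with $\Xi$ frozen at any given time. In the same way, $F_\Xi=0$ on $\mathcal O$.

**Time dependence.** Let tildes denote values at time $t+h$, with $h>0$. Since $\phi_\epsilon'=1$ on $\{\Lambda>0\}$,
$$\int(\tilde\phi_\epsilon-\phi_\epsilon)(\tilde\Lambda-\Lambda)'=-\int(1-\phi_\epsilon')\tilde\Lambda-\int(1-\tilde\phi_\epsilon')\Lambda\le0.$$
Therefore $\epsilon\|\tilde\phi_\epsilon-\phi_\epsilon\|_2^2\le\int(\tilde\phi_\epsilon-\phi_\epsilon)(\tilde m-m)$.

Let $\mathcal J$ be the odd extension of $r^{N-1}\operatorname{Im}(\bar uu_r)$. The continuity equation gives $\tilde m-m=-2h\tilde{\mathcal J}+o(h)$ in $L^2$ as $h\to0$. For fixed $\eta$ it follows that $\|\tilde\phi-\phi\|_2=O(h)$ and $\int(\tilde\phi-\phi)\tilde{\mathcal J}\le o(h)$. So $I$ is continuous, and
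$$I'\ge-F_\Xi(u).$$

**The sign.** It remains to show that $F_\Xi(u)\le-c\delta$ when $\eta$ is small.

*Small $\delta$.* As in §7, $u=g+w$ with $\|w\|=d$ and $g\in\mathcal O$ centered in the unit ball. Then $|g|+|\nabla g|\lesssim Q$, so
$$|\nabla(|u|^2-|g|^2)|\lesssim\sqrt n\,(|w|+|\nabla w|).$$
Subtract $F_\Xi(g)-2K(g)=0$ as in Lemma 3(b), and use (11) for the middle term of (2). This gives $|F_\Xi(u)-2K(u)|\lesssim(o(1)+d)\,d$. Hence $F_\Xi\le-\delta$ for $\delta\le\delta_0$, with $\delta_0$ independent of small $\eta$.

*Large $\delta$.* We have $\operatorname{div}\Xi\ge0$ everywhere, and $\operatorname{div}\Xi\ge\phi'=1$ where $|u|^2>\eta$. Also $\int_{|u|^2\le\eta}|u|^{p+1}=o(1)$. With (11) this gives
$$\begin{aligned}F_\Xi(u)&\le2\|\nabla u\|_2^2-\tfrac{p-1}{p+1}\|u\|_{p+1}^{p+1}+o(1)\|u\|^2\\&=(p-1)E(Q)-\tfrac{p-5}2\|\nabla u\|_2^2+o(1)\|u\|^2.\end{aligned} \tag{12}$$
Since $p>5$, this is at most $-c\delta$ for $\delta\ge\delta_1$, with $\delta_1$ independent of small $\eta$.

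*The range $\delta_0\le\delta\le\delta_1$.* Here $F_\Xi\le2K+o(1)\le-\delta$. For $N=1$ this is the first line of (12). For $N=2$ it follows from (11), because $\int_{|x|>R}|u|^{p+1}=o(1)$ by (3).

This proves (10) and completes the proof of Theorem 2. ∎
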